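\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\dis}{dis}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Probably Intersecting Families are Isoperimetric}
\author{Claude}
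\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katona, Katona and Katona asked which family of $N$ subsets of an
$n$-element set is most likely to become intersecting when each member
is kept independently with probability $p$. An optimal family is known
to consist of the top layers of the cube and part of one more layer,
but for almost all $N$ the shape of that part was unknown.

We determine it asymptotically for every fixed $p$ and almost all $N$.
It is close to an initial segment of the lexicographic or the
colexicographic order, according to a majority vote among the first
$\frac12\log_2n$ binary digits of its density. Behind this is an exact
result: for large $n$, in every layer at least four below the middle,
it solves the edge-isoperimetric problem of Kleitman and West. Just
below the middle we find instead a phase transition at $p=1/2$. This
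answers in the negative a question of Russell on simultaneous
maximisers and, for some values of $p$, a question of Russell and
Walters on uniqueness.
\end{abstract}

A family of subsets of $[n]$ is \emph{intersecting} if no two of its
members are disjoint. Such a family has at most $2^{n-1}$ members.
Given a larger family $\cA$ and $0<p<1$, form $\cA(p)$ by keeping each
member of $\cA$ independently with probability $p$. Following Katona,
Katona and Katona~\cite{KKK}, we call $\cA$ \emph{most probably
intersecting}, or \emph{$p$-optimal}, if no family of the same size
gives a larger probability that $\cA(p)$ is intersecting. Their problem
is to find these families.

For $2^{n-1}<N<2^n$, define $r$, $m$ and $\theta$ by
\[
N=\sum_{k>r}\binom nk+m,\qquad 0\le m<\binom nr,\qquad
\theta=m\Big/\binom nr .
\]
The problem was solved in~\cite{KKK} for $N$ up to about half a layer
beyond $2^{n-1}$. Russell~\cite{R} proved that some optimal family has
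the form $[n]^{(>r)}\cup\cB$ with $\cB\subset[n]^{(r)}$. Russell and
Walters~\cite{RW} proved that all of them do, unless $N$ is close to
$2^{n-1}$. We call $\cB$ the \emph{bottom layer}. For $r=2$ and $n\ge21$
they showed that $\cB$ is a graph with as many adjacent pairs of edges as
possible, and deduced that optimal families are not nested. Das and
Sudakov~\cite{DS} studied the analogous problem for uniform families.

Almost all $N$, however, have $n/2-r$ of order $\sqrt n$. Our main
result describes the bottom layer for these sizes. Recall that $A$
precedes $A'$ in the \emph{lex} order if $\min(A\triangle A')\in A$, and
in the \emph{colex} order if $\max(A\triangle A')\in A'$. Two families
of $m$ sets are \emph{$\eps$-close} if, after permuting the coordinates
in one of them, their symmetric difference has size at most $\eps m$.
Write $\theta=\sum_{j\ge1}\theta_j2^{-j}$ in binary, and put
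\[
D_k=\sum_{j\le k}(1-2\theta_j),\qquad L=\lfloor\tfrac12\log_2n\rfloor.
\]
So $D_k$ is the excess of zeros over ones among the first $k$ digits.

\begin{theorem}\label{t:main}
Let $\eps>0$ and let $n$ be sufficiently large. For all but at most
$\eps2^n$ integers $N$ with $2^{n-1}<N<2^n$, and all $n^{-1/10}\le p<1$,
every $p$-optimal family of size $N$ has the form $[n]^{(>r)}\cup\cB$,
where $\cB\subset[n]^{(r)}$ is $\eps$-close to
\begin{itemize}
\item the first $m$ sets of $[n]^{(r)}$ in the lex order, if $D_L<0$;
\item the first $m$ sets of $[n]^{(r)}$ in the colex order, if $D_L\ge0$.
\end{itemize}
\end{theorem}

Each alternative occurs for asymptotically half of all $N$.

The proof has two steps, the first of which is exact. Two $r$-sets are
\emph{adjacent} if they share $r-1$ elements; this defines the
\emph{Johnson graph}. Let $e(\cB)$ be the number of adjacent pairs in
$\cB$. The \emph{Kleitman--West problem} asks for the families
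$\cB\subset[n]^{(r)}$ of given size that maximise $e(\cB)$.

\begin{theorem}\label{t:reduce}
There is an absolute constant $n_0$ such that the following holds for
$n\ge n_0$ and $n^{-1/10}\le p<1$. If $2\le r\le n/2-4$, then every
$p$-optimal family of size $N$ has the form $[n]^{(>r)}\cup\cB$, where
$\cB$ maximises $e(\cB)$ among all families of $m$ sets in $[n]^{(r)}$.
\end{theorem}

For $r=2$, adjacent pairs are the same as intersecting pairs, and this
is the conclusion of Russell and Walters. In the higher layers it is
adjacent pairs, not intersecting pairs, that matter.

The Kleitman--West problem was solved for $r=2$ by Ahlswede and
Katona~\cite{AK}. Ahlswede and Cai~\cite{AC} disproved the general
solution conjectured by Kleitman, and Zeng~\cite{Z} recently found the
maximum asymptotically for each fixed $r$. Our second step deals with
$r$ close to $n/2$. For $0<\eta<1$, call $(r,m)$ \emph{$\eta$-typical} if
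\begin{itemize}
\item $\eta\sqrt n\le n/2-r\le\sqrt n/\eta$ and $\eta\le\theta\le1-\eta$;
\item $|D_L|\ge\eta\sqrt L$, and $|D_k|\le\sqrt L/\eta$ for all $k\le2L$;
\item no $\lceil L^{1/4}\rceil$ consecutive digits among
$\theta_1,\dots,\theta_{2L}$ are all equal.
\end{itemize}

\begin{theorem}\label{t:KW}
Let $\eps,\eta>0$, let $n$ be sufficiently large and let $(r,m)$ be
$\eta$-typical. Every family of $m$ sets in $[n]^{(r)}$ that maximises
$e$ is $\eps$-close to the lex initial segment if $D_L<0$, and to the
colex initial segment if $D_L>0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $N$ uniformly at random. Up to $o(1)$ in total variation, $r$ is
a $\mathrm{Bin}(n,1/2)$ variable conditioned to be below $n/2$, and
$\theta_1,\dots,\theta_{2L}$ are independent fair bits. The third
condition of typicality fails with probability $o(1)$, by the union
bound. By the central limit theorem and Kolmogorov's maximal inequality,
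the first two fail with probability at most $\eps$ if $\eta$ is small
and $n$ is large. For typical $(r,m)$ apply Theorems~\ref{t:reduce}
and~\ref{t:KW}.
\end{proof}

Theorem~\ref{t:reduce} also gives exact answers. Write
$\cS=\{A\in[n]^{(r)}:1\in A\}$ for the star, and
$\cB^c=[n]^{(r)}\setminus\cB$. The two non-nested families
of~\cite{RW} turn out to have counterparts in all these layers.

\begin{corollary}\label{c:star}
Let $n,p,r$ be as in Theorem~\ref{t:reduce}. Up to permuting the
coordinates, $[n]^{(>r)}\cup\cS$ and $[n]^{(>r)}\cup\cS^c$ are the unique
$p$-optimal families of their respective sizes.
\end{corollary}
\begin{proof}
The Johnson graph is regular, so maximising $e$ means minimising the
edge boundary. Its least positive Laplacian eigenvalue is $n$, and the
eigenspace consists of the affine functions with mean zero
(see~\cite{F}). Hence a family of density $\theta$ has edge boundary at
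least $n\theta(1-\theta)\binom nr$, with equality exactly when its
indicator is affine. If a non-constant indicator equals
$c+\sum_{i\in A}c_i$, then all $c_i-c_j$ lie in $\{0,\pm1\}$, so it
equals $|A\cap X|$ plus a constant for some set $X$. As $2\le r\le n-2$,
this takes just two values only if $|X|\in\{1,n-1\}$. So equality holds
for stars and their complements, and for no other family with
$0<\theta<1$.
\end{proof}

In these results the answer does not depend on $p$, as in every case
solved previously. Russell~\cite{R} asked whether, for each $N$, one
family maximises the number of intersecting subfamilies of every size
at once. Russell and Walters~\cite{RW} repeated the question. They also
asked whether the $p$-optimal family is unique up to permutation, in a
range of $N$ that includes all those with $r\le n/2-1$. The layer just
below the middle provides counterexamples. Let
\[
\cT=\{A\in[n]^{(r)}:1\in A,\ [4]\not\subset A\}\cup
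\{A\in[n]^{(r)}:A\cap[4]=\emptyset\}.
\]

\begin{theorem}\label{t:phase}
Fix $p\in(0,1)$. Let $n$ be even, $r=n/2-1$ and
$m=\lfloor\frac12\binom nr\rfloor$. After permuting the coordinates, the
bottom layer of any $p$-optimal family differs in only $o(m)$ sets from
\begin{itemize}
\item $\cS$ or $\cS^c$, if $p>1/2$;
\item $\cT$ or $\cT^c$, if $p<1/2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:questions}
For all large even $n$, and $N$ as in Theorem~\ref{t:phase}, no family of
size $N$ maximises the number of intersecting subfamilies of every size.
Moreover, for some $p\in[\frac13,\frac23]$ there are two non-isomorphic
$p$-optimal families of size $N$.
\end{corollary}
\begin{proof}
Every copy of $\cS$ or $\cS^c$ differs from every copy of $\cT$ or
$\cT^c$ in at least $(\frac18-o(1))\binom nr$ sets. So no family is both
$\frac13$-optimal and $\frac23$-optimal, whereas a simultaneous
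maximiser would be optimal for all $p$. For each isomorphism class, the
values $p\in[\frac13,\frac23]$ at which it is optimal form a closed set.
These finitely many sets cover the interval and none is the whole
interval, so two of them meet.
\end{proof}

\subsection*{Layout of Paper}
Section~\ref{s:prelim} collects notation and the results that we quote.
Theorem~\ref{t:reduce} is proved in Section~\ref{s:reduce}, by studying
a random intersecting family. Theorem~\ref{t:KW} is proved in
Section~\ref{s:KW}, by restricting to random cubes inside the layer.
Section~\ref{s:phase} treats the phase transition, and
Section~\ref{s:end} says what remains open.

\section{Notation and Preliminaries}\label{s:prelim}

The families of subsets of $[n]=\{1,\dots,n\}$ of size exactly, at least
and more than $r$ are written $[n]^{(r)}$, $[n]^{(\ge r)}$ and
$[n]^{(>r)}$. A family of $r$-sets is \emph{connected} if it is connected
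in the Johnson graph. Let $\partial(\cB)$ be the number of adjacent
pairs with exactly one member in $\cB$. Then
\begin{equation}\label{e:regular}
2e(\cB)=r(n-r)|\cB|-\partial(\cB),\qquad\partial(\cB)=\partial(\cB^c).
\end{equation}
With $\lambda=p/(1-p)$, the probability that $\cA(p)$ is intersecting is
$(1-p)^{|\cA|}Z(\cA)$, where
\[
Z(\cA)=\sum_{\cF\subset\cA\text{ intersecting}}\lambda^{|\cF|}.
\]

\begin{theorem}[Russell and Walters]\label{t:RW}
If $n\ge4$ and $r\le n/2-1$, then every $p$-optimal family of size $N$
has the form $[n]^{(>r)}\cup\cB$ with $\cB\subset[n]^{(r)}$.
\end{theorem}
This is \cite[Theorem~2]{RW}. It is stated there for intersecting
subfamilies of one size $s\in[2,2^{n-1}]$. The proof improves any other
family by compressions that do not depend on $s$, so it strictly
increases $Z$.

We use two standard counting facts. A subgraph of the cube with $v$
vertices has at most $\frac12v\log_2v$ edges. In a graph of maximum
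degree $\Delta$, a given vertex lies in at most $(\mathrm e\Delta)^v$
connected sets of size $v$.

\subsection*{Limits of families}
Identify a set with the $\pm1$ vector that is $+1$ on its elements, and a
family with the $\pm1$ function that is $+1$ on its members. A
\emph{Boolean function} is a measurable map
$g\colon\{\pm1\}^{\mathbb N}\to\{\pm1\}$, where the domain carries the
uniform product measure. Its density is $\mu(g)=\Prb(g=1)$, and its
distance from $h$ is $\Prb(g\ne h)$. Let $x^{i\pm}$ be $x$ with its $i$th
coordinate set to $\pm1$, and put
\[
a_i=\Prb\big(g(x^{i+})>g(x^{i-})\big),\qquad
b_i=\Prb\big(g(x^{i+})<g(x^{i-})\big).
\]
Then $\E[gx_i]=a_i-b_i$. Let $a(g)=\sum a_i$ and $b(g)=\sum b_i$, so that
$I(g)=a(g)+b(g)$ is the total influence. For a family of $r$-sets put
\[
I(\cB)=\frac{4\partial(\cB)}{n\binom nr}.
\]

A \emph{junta} is a Boolean function of finitely many coordinates. For
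large $n$ it defines a family in $[n]^{(r)}$. Wimmer~\cite{W} extended
Friedgut's junta theorem to layers (see also~\cite{F}). We need the
following case: for all $\eps,K>0$ there is a $J$ such that, if
$n/3\le r\le n/2$ and $I(\cB)\le K$, then $\cB$ differs in at most
$\eps\binom nr$ sets from a family defined by at most $J$ coordinates.

Consider families $\cB_n\subset[n]^{(r)}$, with functions $f_n$, where
$n\to\infty$ along some sequence, $r\le n/2$ and $r/n\to1/2$. We write
$\cB_n\to g$ if for each $\eps>0$ there is a junta $h$ within $\eps$ of
$g$ such that, for large $n$, $f_n$ and $h$ disagree on at most
$\eps\binom nr$ of the $r$-sets.

Replacing $f_n$ and $g$ by such a junta gives the following principle.
Suppose that $\cB_n\to g$, and that $A,A'$ are random $r$-sets, each
with bounded density relative to the uniform distribution. If every
fixed finite set of coordinates of $(A,A')$ converges in law to the same
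coordinates of $(x,x')$, then
\begin{equation}\label{e:principle}
(f_n(A),f_n(A'))\to(g(x),g(x'))\quad\text{in law.}
\end{equation}

Let $\partial_J(\cB)$ count those boundary pairs $\{A,A'\}$ for which
$A\triangle A'$ meets $[J]$.

\begin{lemma}\label{l:limit}
If $I(\cB_n)$ is bounded then, after permuting coordinates and passing
to a subsequence, $\cB_n\to g$ for some $g$. Whenever $\cB_n\to g$, we
have
\[
\frac{4\partial_J(\cB_n)}{n\binom nr}\to\sum_{i\le J}(a_i+b_i)
\]
for each fixed $J$. In particular $I(g)\le\liminf I(\cB_n)$.
\end{lemma}
\begin{proof}
For each $k$, take a junta within $2^{-k}$ of $f_n$ on at most $J_k$
coordinates. Order the coordinates so that the $k$th junta depends only
on the first $J_1+\dots+J_k$. Along a diagonal subsequence the $k$th
junta is eventually constant, for each $k$. The resulting juntas form a
Cauchy sequence, and we take $g$ to be their limit.

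There are $(\frac14+o(1))n\binom nr$ adjacent pairs with
$i\in A\triangle A'$. By~\eqref{e:principle}, a proportion $a_i+b_i+o(1)$
of them are boundary pairs. At most $J^2\binom nr$ adjacent pairs have
$A\triangle A'\subset[J]$, so the limit is as stated.
\end{proof}

\subsection*{Isoperimetry in the cube}
Let $\|y\|$ be the distance from $y$ to the nearest integer. The
\emph{Takagi function} is the continuous map $[0,1]\to[0,1]$ given by
\[
\tau(y)=\sum_{j\ge0}2^{-j}\|2^jy\|.
\]
The edge-isoperimetric inequality of Harper, Lindsey, Bernstein and
Hart, in the form noted by Guu~\cite{G}, says that every Boolean function
$h$ on a finite cube satisfies
\begin{equation}\label{e:harper}
I(h)\ge2\tau(\mu(h)),
\end{equation}
with equality for initial segments of the lex order. Ellis, Keller and
Lifshitz~\cite{EKL} proved that $h$ is within distance
$C\big(I(h)-2\tau(\mu(h))\big)$ of the image of such a segment under an
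automorphism of the cube, where $C$ is an absolute constant.

\begin{lemma}\label{l:harper}
Every Boolean function satisfies $I(g)\ge2\tau(\mu(g))$. If equality
holds and $b(g)=0$, then $g$ is a limit of juntas which, up to
permutation of their coordinates, are lex initial segments. If equality
holds and $a(g)=0$, the same is true with colex.
\end{lemma}
\begin{proof}
Obtain a junta $g_J$ by fixing the coordinates beyond $J$ at random.
Then $\E I(g_J)\le I(g)$, and the expected distance from $g_J$ to $g$
tends to $0$ as $J\to\infty$. So the inequality follows
from~\eqref{e:harper}. If equality holds, then
$\E[I(g_J)-2\tau(\mu(g_J))]\to0$. By~\cite{EKL}, $g$ is then a limit of
lex segments $h$ with coordinates permuted and possibly negated.

Suppose $b(g)=0$. Sorting the two values on each edge in direction $i$
into increasing order fixes $g$ and does not increase distances. Applied
to $h$, it undoes any negation of coordinate $i$. So we may remove all
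the negations. If $a(g)=0$, apply this to $g(-x)$: negating all the
coordinates and reversing their order turns lex into colex.
\end{proof}

\section{Proof of Theorem~\ref{t:reduce}}\label{s:reduce}

In this section $n$ is large, $n^{-1/10}\le p<1$, and implied constants
are absolute. We shall show that a random intersecting family is far
more likely to contain two given adjacent $r$-sets than to contain any
other given pair or triple of $r$-sets. The theorem will then follow by
inclusion--exclusion.

\subsection*{Counting clusters}
We treat two settings together; the first is used in
Section~\ref{s:phase}. Either let $\cD=\emptyset$ and
$d=\lfloor n/2\rfloor$, or let $\cD=\{K\cup\{u\},K\cup\{v\}\}$ be an
adjacent pair and $d=\lfloor n/2\rfloor-1$. Let $\cQ$ be the down-set of
all sets that contain no member of $\cD$, and let
$\cQ_j=\cQ\cap[n]^{(j)}$. For $j\le d$ we have the following.
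\begin{itemize}
\item[(Q1)] Each member of $\cQ_{j-1}$ lies in at least $d+1$ members of
$\cQ_j$, and each member of $\cQ_j$ contains at most $d$ members of
$\cQ_{j-1}$.
\item[(Q2)] If $V\in\cQ$ and $|V|\le j$, then the members of $\cQ_j$
containing $V$ form a connected family.
\end{itemize}
For (Q1), at most $|\cD|$ of the $n-j+1$ extensions of a set leave $\cQ$.
Property (Q2) is clear if $\cD=\emptyset$. If $K\subset V$, the family
consists of all $j$-sets that contain $V$ and avoid $u,v$. Otherwise
pick $z\in K\setminus V$. The family then includes all $j$-sets that
contain $V$ and avoid $z$, and each other member is adjacent to one of
these.

Our first lemma is a form of Sapozhenko's container lemma~\cite{S}, and
its proof follows his method (see~\cite{Ga}). We need it for slightly
irregular graphs. Let $\Gamma$ denote neighbourhood in the inclusion
graph between $\cQ_{j-1}$ and $\cQ_j$. Call $X\subset\cQ_{j-1}$
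\emph{closed} if it contains every $x\in\cQ_{j-1}$ with
$\Gamma(x)\subset\Gamma(X)$.

\begin{lemma}\label{l:container}
Let $1\le j\le d$ and $y_0\in\cQ_j$. Suppose that the collection
$\mathfrak X$ of closed connected $X\subset\cQ_{j-1}$ with
$y_0\in\Gamma(X)$, $|\Gamma(X)|=s$ and $|X|=s-k$ is non-empty. Then
$k\ge\max(s/n,s^{9/10})$. Moreover, there is a collection $\mathfrak S$ of
subfamilies of $\cQ_{j-1}$, each of size at most $s$, such that every
$X\in\mathfrak X$ lies in some $S\in\mathfrak S$ and
\[
\sum_{S\in\mathfrak S}(1+p)^{|S|-s}\le\exp(-kn^{-1/3}).
\]
\end{lemma}
\begin{proof}
Take $X\in\mathfrak X$ and put $G=\Gamma(X)$. Note that $s>d\ge n/3$.
By (Q1),
\begin{equation}\label{e:defect}
0\le\sum_{y\in G}\big(d-|\Gamma(y)\cap X|\big)\le(d+1)k-s\le dk.
\end{equation}
Thus $k\ge s/n$, which is at least $s^{9/10}$ if $s\ge n^{10}$. If
$s<n^{10}$, the bound on edges in the cube gives
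$(d+1)|X|\le s\log_2(2s)$, and so $k\ge s/2\ge s^{9/10}$.

Call $y\in G$ \emph{heavy} if it has at least $n^{1/3}$ neighbours in
$X$, and \emph{light} otherwise. By~\eqref{e:defect} there are at most
$2k$ light vertices, and at most $dk$ edges from $G$ to
$\cQ_{j-1}\setminus X$. The inclusion graph has no $4$-cycle, so a heavy
vertex shares a neighbour in $X$ with at least $n^{1/3}d$ vertices of $G$.

We first show that small sets near $X$ are cheap to specify. Let
$R\subset X$ be maximal with all Hamming distances greater than $6$. The
balls of radius $3$ about the points of $R$ are disjoint. Each contains
either $d$ light vertices or $n^{1/3}d$ vertices of $G$, so
$|R|=O(kn^{-1/3})$. Join two points of the cube if their distance is at
most $14$. Since $X$ is connected, $R$ is connected in this graph. It
stays connected when we add $y_0$ and any other points within distance
$2$ of $X$. Consequently:
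\begin{itemize}
\item[$(*)$] If $\ell\ge kn^{-1/3}$ then, as $X$ ranges over
$\mathfrak X$, there are only $\exp(O(\ell\log n))$ possible lists of at
most five sets, of total size $O(\ell)$, whose points are within distance
$2$ of $X$.
\end{itemize}

Choose $T\subset G$ by including each vertex independently with
probability $3\log n/(n^{1/3}d)$. Let $H$ be the set of heavy vertices
outside $\Gamma(\Gamma(T)\cap X)$. A heavy vertex lies in $H$ with
probability at most $n^{-3}$. Taking expectations, we can fix $T$ with
\[
|T|+|\Gamma(T)\setminus X|+|H|=O(kn^{-1/3}\log n).
\]
These three sets determine $F=\Gamma(\Gamma(T)\cap X)\cup H$, which is a
subset of $G$ containing all the heavy vertices. In particular, at most
$2kn^{1/3}$ edges go from $X$ to $\cQ_j\setminus F$.

Let $S_0$ consist of the vertices of $\cQ_{j-1}$ with at most $n^{2/3}$
neighbours outside $F$, and let $S=S_0\cup X$. Then
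$|X\setminus S_0|\le2kn^{-1/3}$. Each vertex of $S_0\setminus X$ has at
least $d/2$ neighbours in $G$, so $|S_0\setminus X|\le2k$. Hence at most
$4kn^{2/3}$ edges go from $S$ to $\cQ_j\setminus F$, and (Q1) gives
\[
|S|\le|F|+12kn^{-1/3}.
\]

\medskip\noindent\textbf{Case 1:} $|G\setminus F|\ge kn^{-1/5}$.
Put $S$ in $\mathfrak S$. It has size at most $s-kn^{-1/5}/2$, and it is
determined by $T$, $\Gamma(T)\setminus X$, $H$ and $X\setminus S_0$. By
$(*)$ and $\log(1+p)\ge n^{-1/10}/2$, these sets contribute at most
\[
\exp\big(O(kn^{-1/3}\log^2n)-kn^{-3/10}/4\big).
\]

\noindent\textbf{Case 2:} $|G\setminus F|<kn^{-1/5}$.
Put $X$ itself in $\mathfrak S$. Being closed, it is determined by $G$,
and hence by $T$, $\Gamma(T)\setminus X$, $H$ and $G\setminus F$. These
sets contribute at most
\[
\exp\big(O(kn^{-1/5}\log n)-kn^{-1/10}/2\big).
\]
For large $n$ the two contributions total at most $\exp(-kn^{-1/3})$.
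\end{proof}

We apply this one layer at a time, as has been done for Dedekind's
problem (see~\cite{JMP}). Let $\nabla_j\cW$ be the family of members of
$\cQ_j$ that contain a member of $\cW$. Given an antichain in $\cQ$ of
sets of size less than $j$, link two of its members if they have a
common superset in $\cQ_j$. The antichain is a \emph{$j$-cluster} if it
is non-empty and connected under these links. Define
\[
w_j(\cW)=p^{|\cW|}(1+p)^{-|\nabla_j\cW|}.
\]
The components of an antichain are clusters, and $w_j$ is multiplicative
over them.

\begin{lemma}\label{l:cluster}
Let $1\le j\le d$ and $y_0\in\cQ_j$. The sum of $w_j(\cW)$ over all
$j$-clusters with $y_0\in\nabla_j\cW$ and $|\nabla_j\cW|=s$ is at most
$\exp(-s^{11/20})$.
\end{lemma}
\begin{proof}
By (Q1) the sum is empty unless $s\ge n/3$. We use induction on $j$,
noting that there are no $0$-clusters.

Fix $S\subset\cQ_{j-1}$ with $|S|\le s$. Consider the antichains
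$\cW\subset\cQ$ of sets of size less than $j$ with
$\nabla_{j-1}\cW\subset S$. Each consists of an antichain $\cW'$ of sets
of size less than $j-1$, together with a subset of
$S\setminus\nabla_{j-1}\cW'$. Splitting $\cW'$ into $(j-1)$-clusters and
using the induction hypothesis,
\begin{align*}
\sum_{\cW}p^{|\cW|}\le(1+p)^{|S|}\sum_{\cW'}w_{j-1}(\cW')
&\le(1+p)^{|S|}\exp\Big(|S|\sum_{i\ge n/3}\exp(-i^{11/20})\Big)\\
&\le(1+p)^{|S|}\exp(s/n^3).
\end{align*}

If $\cW$ is a $j$-cluster then $\nabla_{j-1}\cW$ is connected, by (Q2),
and its neighbourhood is $\nabla_j\cW$. The same holds for its closure
$\{x:\Gamma(x)\subset\nabla_j\cW\}$. By Lemma~\ref{l:container}, the sum
we want is therefore at most
\[
\sum_{k\ge\max(s/n,\,s^{9/10})}\exp(s/n^3-kn^{-1/3})
\le3n^{1/3}\exp(-s^{9/10}n^{-1/3}/2).
\]
This is at most $\exp(-s^{11/20})$, because $n\le3s$ and
$\frac9{10}-\frac13>\frac{11}{20}$.
\end{proof}

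\subsection*{A random intersecting family}
Let $2\le r<n/2$. Choose an intersecting family $\cF\subset[n]^{(\ge r)}$
with probability proportional to $\lambda^{|\cF|}$, and write
$q(\cE)=\Prb(\cE\subset\cF)$. Let $\cM$ consist of the minimal members of
$\cF$ that have size less than $n/2$. The possible values of $\cM$ are
all the intersecting antichains with set sizes in $[r,n/2)$.

\begin{lemma}\label{l:law}
Each such antichain $\cM$ occurs with probability proportional to
\[
\omega(\cM)=p^{|\cM|}(1+p)^{-\nu(\cM)},
\]
where $\nu(\cM)$ is the number of sets of size exactly $n/2$ that contain
a member of $\cM$. (For odd $n$ this number is zero.)
\end{lemma}
\begin{proof}
Let $\cU$ consist of the sets of size less than $n/2$ that contain a
member of $\cM$. Given $\cM$, we build $\cF$ by three independent
choices. We add any subfamily of $\cU\setminus\cM$. We add any sets of
size greater than $n/2$ whose complements are not in $\cU$. Finally, we
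add at most one set from each complementary pair of $(n/2)$-sets; in
exactly $\nu(\cM)$ of these pairs one of the two sets is forbidden. The
total weight is a constant multiple of
\[
\lambda^{|\cM|}(1+\lambda)^{|\cU|-|\cM|}(1+\lambda)^{-|\cU|}
\Big(\frac{1+\lambda}{1+2\lambda}\Big)^{\nu(\cM)}=\omega(\cM).\qedhere
\]
\end{proof}

For the rest of the section, suppose that $2\le r\le n/2-4$.

\begin{lemma}\label{l:third}
Let $\cD$ be an adjacent pair of $r$-sets. If $X$ has size $r$ or $r+1$
and contains neither member of $\cD$, then
$q(\cD\cup\{X\})\le n2^{-5n}q(\cD)$.
\end{lemma}
\begin{proof}
Define $\cQ$ from $\cD$, with $d=\lfloor n/2\rfloor-1$, and condition on
$\cD\subset\cF$. This is the same as $\cD\subset\cM$, and it implies
$\cM\setminus\cD\subset\cQ$. If $X\in\cF$, then $\cM$ contains one of the
at most $n$ sets $V\subset X$ with $|V|\ge r$. It suffices to show that
each such $V$ lies in $\cM$ with conditional probability at most
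$2^{-5n}$.

Fix a $d$-cluster $\cW$ containing $V$. Suppose that $\cW$ is a component
of the antichain $\{A\in\cM\setminus\cD:|A|<d\}$. For any
$\cU\subset\nabla_d\cW$, put $\cM'=(\cM\setminus\cW)\cup\cU$.

Every set $Y\in\nabla_d\cW$ contains a member of $\cW$. Hence $\cM'$ is
intersecting, $\nu(\cM')\le\nu(\cM)$, and $Y$ is not contained in any
member of $\cM\setminus\cW$. Also $Y$ contains no member of $\cD$, nor
any member of another component. So $\cM'$ is an antichain containing
$\cD$, and $\omega(\cM')\ge p^{|\cU|-|\cW|}\omega(\cM)$.

Given $\cW$, we can recover $\cU=\cM'\cap\nabla_d\cW$, and then $\cM$,
from $\cM'$. Summing over $\cM$ and $\cU$ shows that the conditional
probability that $\cW$ is a component is at most $w_d(\cW)$.

Since $|V|\le d-2$, property (Q1) gives
$|\nabla_d\cW|\ge(d+1)^2/2\ge n^2/18$. Take any $y_0\in\cQ_d$ containing
$V$. By Lemma~\ref{l:cluster}, the conditional probability that
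$V\in\cM$ is at most
\[
\sum_{s\ge n^2/18}\exp(-s^{11/20})\le2^{-5n}.\qedhere
\]
\end{proof}

By symmetry, $q(\{A,A'\})$ for $r$-sets $A,A'$ depends only on
$i=|A\setminus A'|$. Call it $q_i$. The injection in the next proof is a
relative of the one used by Russell~\cite{R} for $ij$-compressions.

\begin{lemma}\label{l:pairs}
For $2\le i\le r$ we have $q_i\le2^{-4n}q_1$.
\end{lemma}
\begin{proof}
Let $|A\setminus A'|=i$. Choose $u\in A\setminus A'$ and
$v\in A'\setminus A$, let $\sigma$ be the transposition $(u\,v)$, and put
$A''=\sigma A'$. Then $|A\setminus A''|=i-1$. Say that two sets $Y,Y'$
are \emph{tied} if $Y\cap\sigma Y'=\emptyset$. This relation is symmetric.

Let $\cF$ be an intersecting family containing $A$ and $A'$. If
$A''\in\cF$, put $\cF'=\cF$. Otherwise let $\cC$ be the component of $A'$
in the graph of ties on $\cF$, and put
$\cF'=(\cF\setminus\cC)\cup\sigma\cC$.

Consider the second case. A member of $\cF$ tied to one that contains
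$v$ but not $u$ also contains $v$ but not $u$. So all members of $\cC$
do, and $A\notin\cC$. There are no ties between $\cC$ and
$\cF\setminus\cC$, so $\cF'$ is intersecting. If $Y\in\cC$ and
$\sigma Y\in\cF$, then $Y$ has no ties, so $Y=A'$ and $A''\in\cF$, which
we excluded. Thus $|\cF'|=|\cF|$. As $\cF$ is intersecting, there are no
ties between $\sigma\cC$ and $\cF\setminus\cC$. So $\sigma\cC$ is the
component of $A''$ in $\cF'$, and we can recover $\cF$ from $\cF'$.

The two cases are distinguished by whether $A'\in\cF'$. Hence
$\cF\mapsto\cF'$ is a size-preserving injection into the intersecting
families that contain $A$ and $A''$. This gives $q_i\le q_{i-1}$, and it
remains to treat $i=2$.

In that case $X=(A\cup A')\setminus\{u\}$ has size $r+1$ and contains
neither $A$ nor $A''$. We claim that $X$ meets every member of $\cF'$.
Indeed, $X$ contains $A'$, which meets every member of $\cF$, and it
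contains $\sigma A$, which meets every member of $\sigma\cF$.

Among the intersecting families that contain $A,A''$ and all of whose
members meet $X$, those containing $X$ carry a proportion
$\lambda/(1+\lambda)=p$ of the weight. By Lemma~\ref{l:third},
\[
q_2\le p^{-1}q(\{A,A'',X\})\le p^{-1}n2^{-5n}q_1\le2^{-4n}q_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduce}]
By Theorem~\ref{t:RW}, we need only compare families $[n]^{(>r)}\cup\cB$
with $\cB\subset[n]^{(r)}$ and $|\cB|=m$. Let $\cE$ be a non-adjacent
pair of $r$-sets, or any triple of $r$-sets. Lemmas~\ref{l:third}
and~\ref{l:pairs} give $q(\cE)\le2^{-4n}q_1$. There are at most $2^{3n}$
such $\cE$, so the Bonferroni inequalities give
\[
\frac{Z([n]^{(>r)}\cup\cB)}{Z([n]^{(\ge r)})}
=\Prb(\cF\cap\cB^c=\emptyset)
=1-q_0|\cB^c|+q_1\big(e(\cB^c)+\xi\big),
\]
where $|\xi|\le2^{-n}$. Now $q_1>0$ and $e(\cB^c)$ is an integer, so an
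optimal $\cB$ maximises $e(\cB^c)$. By~\eqref{e:regular} it also
maximises $e(\cB)$.
\end{proof}

\section{Proof of Theorem~\ref{t:KW}}\label{s:KW}

Throughout this section $(r,m)$ is $\eta$-typical, and implied constants
may depend on $\eta$. Write $r=(\frac12-\delta)n$, so that $\delta$,
$2^{-L}$ and $n^{-1/2}$ all have the same order.

Let $\pi$ be a uniformly random collection of $r$ disjoint pairs in
$[n]$, and let $U$ be the set of $2\delta n$ unpaired elements. The sets
consisting of one element from each pair form an $r$-dimensional cube
$Q_\pi$ in the Johnson graph. Let $\cB$ be a family of size $m$, with
function $f$. Write $f_\pi$ for the restriction of $f$ to $Q_\pi$, and
$\mu_\pi$ for its density. A random edge of $Q_\pi$ is a uniformly random
adjacent pair, so~\eqref{e:harper} gives
\begin{equation}\label{e:cube}
\frac{I(\cB)}{1+2\delta}=\E I(f_\pi)\ge2\,\E\tau(\mu_\pi).
\end{equation}
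Equality holds if $\cB$ is an initial segment of lex or colex. Indeed,
each $f_\pi$ is then a lex segment of $Q_\pi$, once the pairs are ordered
and oriented according to their smaller or larger elements respectively.

To first order, the right side of~\eqref{e:cube} is $2\tau(\theta)$ for
lex, for colex, and for many families that mix the two. They are
separated by the next term, which has order $\delta\sqrt L$. We need two
preliminary estimates to find it.

\begin{lemma}\label{l:takagi}
For $\theta+y\in[0,1]$, let $\psi(y)=\tau(\theta+y)-\tau(\theta)-yD_L$.
Then $\psi(y)=O(L^{1/4}\delta)$ if $|y|\le6\delta$, and
$\psi(y)=O(\sqrt L\,|y|)$ otherwise.
\end{lemma}
\begin{proof}
We claim that, if $0\le k\le2L$ and $|y|\le2^{-k}$, then
\[
\tau(\theta+y)-\tau(\theta)=yD_k+O(L^{1/4}2^{-k}).
\]
Let $k'=\max(k-\lceil L^{1/4}\rceil,0)$. If $k'>0$, the digits
$\theta_{k'+1},\dots,\theta_k$ are not all equal, so $\theta$ and
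$\theta+y$ lie in the same closed dyadic interval of length $2^{-k'}$.
On that interval the terms $j<k'$ of the series for $\tau$ are linear,
with total slope $D_{k'}=D_k+O(L^{1/4})$. The terms $k'\le j<k$ are
$1$-Lipschitz, and the remaining terms sum to at most $2^{-k}$. This
proves the claim.

For $|y|\le6\delta$, apply the claim with $k=L-O(1)$. Otherwise apply it
with $2^{-k-1}<|y|\le2^{-k}$, and use $D_k,D_L=O(\sqrt L)$.
\end{proof}

\begin{lemma}\label{l:matching}
Let $\phi$ be a real function on $[2r]^{(r)}$, and let $\bar\phi_\pi$ be
its average on $Q_\pi$ for a random perfect matching $\pi$ of $[2r]$.
Then $\operatorname{Var}\bar\phi_\pi=O(\E\phi^2/r)$.
\end{lemma}
\begin{proof}
From a set $A$, choose a random $\pi$ with $A\in Q_\pi$ and move to a
random point of $Q_\pi$. The transition matrix $P$ of this step has
entries $P(A,A')=2^{-r}/\binom r{|A\setminus A'|}$, and
$\E\bar\phi_\pi^2=\langle\phi,P\phi\rangle$.

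As $P$ commutes with permutations of the coordinates, it acts as a
scalar $\gamma_k$ on the $k$th eigenspace of the Johnson graph, for
$0\le k\le r$. That space has dimension $\binom{2r}k-\binom{2r}{k-1}$
and contains $\chi_k=\prod_{i\le k}(x_{2i-1}-x_{2i})$; see~\cite{F}. We
must show that $\gamma_k=O(1/r)$ for $k\ge1$.

For $k=1,2$, the average of $\chi_k$ on $Q_\pi$ vanishes unless two
elements of $[4]$ are paired, an event of probability $O(1/r)$. For
$k\ge3$ the dimension is $\Omega(r^3)$, while
$\operatorname{tr}P^2=(r+1)\binom{2r}r4^{-r}\le r+1$. So
$\gamma_k^2=O(r^{-2})$.
\end{proof}

\begin{lemma}\label{l:second}
Suppose that $|\cB_n|=m$, that $\cB_n\to g$ and that
$I(\cB_n)\to I(g)\le2$. Then
\[
\E\tau(\mu_\pi)=\tau(\theta)+\delta D_L\big(a(g)-b(g)\big)
+o(\delta\sqrt L).
\]
\end{lemma}
\begin{proof}
Fix $\eps>0$ and choose $J$ with $\sum_{i>J}(a_i+b_i)<\eps$. Let
$\Delta=\mu_\pi-\theta$, and let $G$ be the event that
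$U\cap[J]=\emptyset$.

We first find the mean of $\Delta$ on $G$. The event $i\in U$ has
probability $2\delta$. Given this event, a random point of $Q_\pi$ is
uniform among the $r$-sets avoiding $i$. Hence
$\E[\Delta\mid i\in U]\to-(a_i-b_i)/2$. The probability that $U$ contains
two elements of $[J]$ is $o(\delta)$. Since $\E\Delta=0$,
\begin{equation}\label{e:mean}
\E[\Delta1_G]=\delta\Big(\sum_{i\le J}(a_i-b_i)+o(1)\Big).
\end{equation}
In particular $\bar\Delta=\E[\Delta\mid G]$ satisfies
$|\bar\Delta|\le3\delta$ for large $n$.

Next we show that, for large $n$,
\begin{equation}\label{e:spread}
\E\big[|\Delta-\bar\Delta|\bigm|G\big]=O(\eps\delta).
\end{equation}
Let $\mu_U=\E[\mu_\pi\mid U]$, which is the density of $\cB_n$ among the
$r$-sets avoiding $U$. Given $\eps'>0$, write $f_n=h+(f_n-h)$, where $h$
is a fixed junta within $\eps'$ of $f_n$. Unless two coordinates of $h$
are paired, which has probability $O_h(1/n)$, the average of $h$ on
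$Q_\pi$ is determined by $U$. To $f_n-h$ we apply Lemma~\ref{l:matching},
conditionally on $U$. This gives
\[
\E|\mu_\pi-\mu_U|\le O_h(1/n)+O\big(\sqrt{\eps'/n}\big).
\]
As $\eps'$ is arbitrary, $\E|\mu_\pi-\mu_U|=o(\delta)$.

Now let $U'$ be a random set adjacent to $U$, and let $\sigma$ be the
transposition taking $U$ to $U'$. Then $|\mu_U-\mu_{U'}|$ is at most the
probability that $f_n(A)\ne f_n(\sigma A)$, where $A$ is a random $r$-set
avoiding $U$. Given that $A\ne\sigma A$, and averaging over $U$ and $U'$,
the pair $\{A,\sigma A\}$ is a uniformly random adjacent pair. With
probability $1-o(1)$ both $U$ and $U'$ avoid $[J]$, and then $\sigma$
fixes $[J]$ pointwise. Conditionally on this event, therefore,
\[
\E|\mu_U-\mu_{U'}|
=O\bigg(\frac{\partial(\cB_n)-\partial_J(\cB_n)}{n^2\binom nr}\bigg)
=O(\eps/n),
\]
by Lemma~\ref{l:limit} and the hypothesis $I(\cB_n)\to I(g)$.

Take two independent copies of $U$ conditioned on $G$, and join them by
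a random shortest path of adjacent sets. The path has at most $2\delta n$
steps. Given its length, each step has the distribution just considered,
by symmetry. So the two values of $\mu_U$ differ by $O(\eps\delta)$ in
expectation, and \eqref{e:spread} follows.

If $|\Delta|>6\delta$ then $|\Delta|\le2|\Delta-\bar\Delta|$. Thus
Lemma~\ref{l:takagi} and~\eqref{e:spread} give
$\E[|\psi(\Delta)|1_G]=O(\eps\delta\sqrt L)$ for large $n$. Finally,
\[
\E\tau(\mu_\pi)-\tau(\theta)
=D_L\E[\Delta1_G]+\E[\psi(\Delta)1_G]+O(\Prb(G^c)),
\]
and $\Prb(G^c)\le2J\delta=o(\delta\sqrt L)$. Substitute~\eqref{e:mean}
and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:KW}]
Suppose that $\cB_n$ is a sequence of counterexamples. We may assume
that $\theta\to\theta_*$ and that the sign of $D_L$ is constant.

Suppose first that $D_L<0$, and let $\cL_n$ be the lex initial segment of
size $m$. Then $\cL_n\to g_*$, where $g_*(x)=1$ exactly when
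$\sum_i(1-x_i)2^{-i-1}<\theta_*$. Clearly $b(g_*)=0$. For any convergent
sequence of families of size $m$, approximation by a junta shows that
$\mu_\pi\to\theta_*$ in probability. So equality in~\eqref{e:cube} gives
$I(\cL_n)\to2\tau(\theta_*)$.

Since $I(\cB_n)\le I(\cL_n)$, Lemma~\ref{l:limit} lets us assume that
$\cB_n\to g$. Both $g$ and $g_*$ have density $\theta_*$, so
Lemmas~\ref{l:limit} and~\ref{l:harper} force
\[
I(g)=\lim I(\cB_n)=2\tau(\theta_*)=I(g_*).
\]
Hence Lemma~\ref{l:second} applies to both sequences. By~\eqref{e:cube},
$\E\tau(\mu_\pi)$ is no larger for $\cB_n$ than for $\cL_n$. As
$D_L\le-\eta\sqrt L$, we conclude that
\[
a(g)-b(g)\ge a(g_*)-b(g_*)=2\tau(\theta_*)=a(g)+b(g).
\]
So $b(g)=0$. By Lemma~\ref{l:harper}, $g$ is arbitrarily close to juntas
that, after a permutation, define lex initial segments of $[n]^{(r)}$.
Such segments are nested, and $m\ge\eta\binom nr$. Hence $\cB_n$ is
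$\eps$-close to $\cL_n$ for large $n$, a contradiction.

If $D_L>0$, compare instead with the colex segment, with its coordinates
reversed. Its limit is $g_*(-x)$. The same argument gives $a(g)=0$, and
Lemma~\ref{l:harper} again gives a contradiction.
\end{proof}

\section{The layer below the middle: proof of
Theorem~\ref{t:phase}}\label{s:phase}

In this section $p$ is fixed, $n=2t$, $r=t-1$ and
$m=\lfloor\frac12\binom nr\rfloor$. By Theorem~\ref{t:RW} and
Lemma~\ref{l:law}, the bottom layer of a $p$-optimal family maximises
\[
\Xi(\cB)=\sum_{\cM\subset\cB\text{ intersecting}}w_t(\cM),
\]
where $w_t$ is defined with $\cD=\emptyset$. Let $w=p(1+p)^{-t-1}$ be the
weight of a single set, and let $\dis(\cB)$ be the number of disjoint
pairs in $\cB$. The notation $\tO$ hides a factor $\exp(O(\log^2n))$. We
begin by computing the cluster expansion of $\Xi$ to second order.

\begin{lemma}\label{l:expand}
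Uniformly over $\cB\subset[n]^{(r)}$,
\[
\log\Xi(\cB)=(w-w^2/2)|\cB|+w^2\big(p\,e(\cB)-\dis(\cB)\big)
+\tO(w^3|\cB|).
\]
\end{lemma}
\begin{proof}
Fix an $r$-set $A$ and $i\in\{2,3\}$. We claim that the connected
families $\cW\ni A$ with $|\cW|\ge i$ have total weight $\tO(w^i)$. Let
$s=|\nabla_t\cW|$, so that $s\ge i(t+1)-3$. By Lemma~\ref{l:cluster},
those with $s>n^2$ contribute $o(w^3)$. If $s\le n^2$, the bound on edges
in the cube gives $|\cW|=O(s\log n/n)$. So there are
$\exp(O(s\log^2n/n))$ choices of $\cW$, each of weight at most
$(1+p)^{-s}$. Summing over $s$ proves the claim.

Let $\cW^+$ consist of $\cW$ and all $r$-sets adjacent to, or disjoint
from, a member of $\cW$. For $A\in\cB$, put
$\rho(A,\cB)=1-\Xi(\cB\setminus\{A\})/\Xi(\cB)$. Considering the
component of $A$ in $\cM$ gives
\begin{equation}\label{e:rec}
\rho(A,\cB)=\sum_{\cW}w_t(\cW)\frac{\Xi(\cB\setminus\cW^+)}{\Xi(\cB)},
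\end{equation}
where the sum is over connected intersecting $\cW\subset\cB$ containing
$A$.

Each ratio in~\eqref{e:rec} is at most $1$, so $\rho\le2w$ always.
Removing sets one at a time, we get
$\Xi(\cB\setminus\cU)/\Xi(\cB)=1-\tO(w)$ whenever $\cU\subset\cB$ and
$|\cU|\le n^3$. Then \eqref{e:rec} gives $\rho=w+\tO(w^2)$, and so the
same ratio is $1-|\cU|w+\tO(w^2)$.

Suppose that $A$ is adjacent to $\alpha$ members of $\cB$ and disjoint
from $\beta$ members. An adjacent pair has weight $(1+p)w^2$. A last use
of~\eqref{e:rec} gives
\[
\rho=w\big(1-(1+\alpha+\beta)w\big)+\alpha(1+p)w^2+\tO(w^3).
\]
Hence $-\log(1-\rho)=w-w^2/2+(p\alpha-\beta)w^2+\tO(w^3)$. Sum this as
the members of $\cB$ are removed one by one.
\end{proof}

Put $\kappa(\cB)=8\dis(\cB)/\big(n\binom nr\big)$. Since $w$ is
exponentially small, Lemma~\ref{l:expand} and~\eqref{e:regular} show that
an optimal bottom layer minimises
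\[
\Phi(\cB)=pI(\cB)+\kappa(\cB)
\]
to within $o(1)$ among families of size $m$. The disjointness graph on
$[n]^{(r)}$ is regular, so every such family has
$\kappa(\cB)=\kappa(\cB^c)+o(1)$.

We now pass to the limit. Call a Boolean function \emph{odd} if
$g(-x)=-g(x)$ almost everywhere, and put
\[
\Phi(g)=pI(g)+\max\big(a(g),b(g)\big).
\]

\begin{lemma}\label{l:lower}
Suppose that $|\cB_n|=m$, that $\cB_n\to g$ and that $\Phi(\cB_n)$ is
bounded. Then $g$ is odd and $\Phi(g)\le\liminf\Phi(\cB_n)$.
\end{lemma}
\begin{proof}
Let $(A,A')$ be a uniformly random pair of disjoint $r$-sets. For any
$\cB$,
\[
\kappa(\cB)=(1+o(1))\,\frac n2\,\Prb(A,A'\in\cB).
\]
Both $\kappa(\cB_n)$ and $\kappa(\cB_n^c)$ are bounded, so
$\Prb(f_n(A)=f_n(A'))\to0$. By~\eqref{e:principle}, with limit $(x,-x)$,
the function $g$ is odd.

Exactly two elements lie outside $A\cup A'$. A given $i$ is one of them
with probability $2/n$, and a given pair of elements with probability
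$O(n^{-2})$. Conditionally on $i\notin A\cup A'$, the limit of $(A,A')$
is $(x^{i-},-x^{i+})$. As $g$ is odd, \eqref{e:principle} shows that
both sets then lie in $\cB_n$ with probability $b_i+o(1)$, and both lie
in $\cB_n^c$ with probability $a_i+o(1)$. Summing over $i\le J$ and
letting $J\to\infty$ gives $\liminf\kappa(\cB_n)\ge b(g)$ and
$\liminf\kappa(\cB_n^c)\ge a(g)$. Lemma~\ref{l:limit} deals with the
term $pI$.
\end{proof}

\begin{lemma}\label{l:upper}
For every odd junta $h$ there are families $\cB_n$ of size $m$ with
$\Phi(\cB_n)\le\Phi(h)+o(1)$.
\end{lemma}
\begin{proof}
Suppose that $h$ depends on $[J]$ and defines the family $\cH$. Then
$\cH$ has density $\frac12+O(1/n)$, and $I(\cH)\to I(h)$. If $A,A'$ are
disjoint and cover $[J]$, exactly one of them lies in $\cH$. So the
preceding calculation gives $\kappa(\cH)\to b(h)$ and
$\kappa(\cH^c)\to a(h)$.

We reach size $m$ by adding or removing a family $\cE$ of $O(m/n)$ sets.
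Take $\cE$ to be a lex initial segment of the $r$-sets with one suitable
trace on $[J]$. It is a disjoint union of families $\cE_i$, at most one
for each $i$, where $\cE_i$ consists of all $r$-sets with a particular
trace on $[i]$. We have $\partial(\cE_i)\le in|\cE_i|$ and
$|\cE_i|\le2^{n-i}$. Splitting the sum at $i=3\log_2n$ gives
$\partial(\cE)=O(m\log n)$. So $I$ changes by $o(1)$.

If we removed sets, then $\kappa(\cB_n)\le\kappa(\cH)$. If we added
sets, then $\kappa(\cB_n^c)\le\kappa(\cH^c)$. Either way
$\kappa(\cB_n)\le\max(a(h),b(h))+o(1)$.
\end{proof}

The limiting problem can be solved exactly. The star is defined by the
function $x_1$, which has $(a,b)=(1,0)$. The family $\cT$ is defined by
$h_\cT=\operatorname{sgn}(2x_1-x_2-x_3-x_4)$, which has
$(a,b)=(\frac34,\frac34)$. Thus $\Phi(x_1)=p+1$ and
$\Phi(h_\cT)=\frac32p+\frac34$.

\begin{lemma}\label{l:solve}
Up to permuting coordinates, the odd Boolean functions minimising $\Phi$
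are $\pm x_1$ if $p>1/2$, and $\pm h_\cT$ if $p<1/2$.
\end{lemma}
\begin{proof}
Let $g$ be odd, with $I=I(g)$ finite. Write $K=\max(a(g),b(g))$,
$c_i=\E[gx_i]=a_i-b_i$ and $W=\sum c_i^2$. The Fourier expansion of $g$
has terms of odd degree only, so
\[
I\ge W+3(1-W)\ge1.
\]
Let $c_+=\sup_ic_i\ge0$ and $c_-=\sup_i(-c_i)\ge0$. For $i\ne j$ we have
$c_i-c_j\le\E|x_i-x_j|=1$, so $c_++c_-\le1$. Therefore
\begin{equation}\label{e:level1}
W\le c_+\sum_{c_i>0}c_i+c_-\sum_{c_i<0}|c_i|\le c_+a(g)+c_-b(g)\le K.
\end{equation}
It follows that $I+2K\ge3$.

If $p>1/2$, then
\[
\Phi(g)=(p-\tfrac12)I+\tfrac12(I+2K)\ge p+1.
\]
Equality forces $I=1$ and $W=1$. Then $g$ is linear, so $g=\pm x_i$.

If $p<1/2$, then
\[
\Phi(g)=(\tfrac14+\tfrac p2)(I+2K)+(\tfrac14-\tfrac p2)(2K-I)
\ge\tfrac32p+\tfrac34.
\]
Equality forces $a(g)=b(g)=W=\frac34$, and so equality
throughout~\eqref{e:level1}. Then $c_++c_-=1$, and both terms are
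positive since neither exceeds $\frac34$. The positive $c_i$ all equal
$c_+$ and sum to $\frac34$; say there are $k$ of them. Likewise, some
number $\ell$ of them equal $-c_-$ and sum to $-\frac34$. Hence
$1/k+1/\ell=4/3$, so $\{k,\ell\}=\{1,3\}$.

After a permutation and a change of sign, the linear part of $g$ is
therefore $\Lambda=(3x_1-x_2-x_3-x_4)/4$. Now
$\E[g\Lambda]=\frac34=\E|\Lambda|$. So $g=\operatorname{sgn}\Lambda=x_1$
wherever $\Lambda\ne0$, that is, unless $x_1=x_2=x_3=x_4$. That event has
probability $\frac18$, so $c_1=\frac34$ forces $g=-x_1$ on it. Thus
$g=h_\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phase}]
Let $\cB_n$ be bottom layers of $p$-optimal families. By
Lemma~\ref{l:upper},
\[
\Phi(\cB_n)\le\min\big(\Phi(x_1),\Phi(h_\cT)\big)+o(1).
\]
In particular $I(\cB_n)$ is bounded. By Lemma~\ref{l:limit}, every
subsequence has a further subsequence that converges after permuting
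coordinates. By Lemma~\ref{l:lower}, its limit is one of the minimisers
listed in Lemma~\ref{l:solve}. This proves the theorem.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{s:end}

Theorem~\ref{t:main} finds the bottom layer only up to $o(m)$ sets. By
Theorem~\ref{t:reduce}, an exact description for all $N$ would also solve
the Kleitman--West problem for all large $n$ and all $r\le n/2-4$.

Theorem~\ref{t:phase} shows that Theorem~\ref{t:reduce} fails for
$r=n/2-1$. When $p<1/2$, the optimal bottom layer has $I=\frac32+o(1)$,
although a family of the same size has $I=1+o(1)$. We have not settled
the other layers with $r>n/2-4$.

The exponent $1/10$ has not been optimised, but very small $p$ leads to a
different problem. As $p\to0$ with $n$ fixed, the bottom layer must
minimise the number of disjoint pairs.

\begin{question}
Given $n$ and $r$, how small can $p$ be while the conclusion of
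Theorem~\ref{t:reduce} still holds?
\end{question}

Finally, Corollary~\ref{c:questions} obtains two optimal families only at
a value of $p$ where the optimum changes. The following form of the
uniqueness question of Russell and Walters therefore remains open.

\begin{question}
Suppose that $r\le n/2-1$. Is the $p$-optimal family of size $N$ unique,
up to permuting coordinates, for all but finitely many $p$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AC} R.~Ahlswede and N.~Cai, A counterexample to Kleitman's
conjecture concerning an edge-isoperimetric problem,
\emph{Combin. Probab. Comput.} 8 (1999).

\bibitem{AK} R.~Ahlswede and G.~O.~H. Katona, Graphs with maximal number
of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978).

\bibitem{DS} S.~Das and B.~Sudakov, Most probably intersecting
hypergraphs, \emph{Electron. J. Combin.} 22 (2015); arXiv:1312.0840.

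\bibitem{EKL} D.~Ellis, N.~Keller and N.~Lifshitz, On the structure of
subsets of the discrete cube with small edge boundary,
\emph{Discrete Analysis} (2018); arXiv:1612.06680.

\bibitem{F} Y.~Filmus, An orthogonal basis for functions over a slice of
the Boolean hypercube, \emph{Electron. J. Combin.} 23 (2016);
arXiv:1406.0142.

\bibitem{Ga} D.~Galvin, Independent sets in the discrete hypercube,
arXiv:1901.01991.

\bibitem{G} C.~J. Guu, The McFunction, \emph{Discrete Math.} 213 (2000),
163--167.

\bibitem{JMP} M.~Jenssen, A.~Malekshahian and J.~Park, On Dedekind's
problem, a sparse version of Sperner's theorem, and antichains of a given
size in the Boolean lattice, arXiv:2411.03400.

\bibitem{KKK} G.~O.~H. Katona, G.~Y. Katona and Z.~Katona, Most probably
intersecting families of subsets, \emph{Combin. Probab. Comput.} 21 (2012).

\bibitem{R} P.~A. Russell, Compressions and probably intersecting
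families, \emph{Combin. Probab. Comput.} 21 (2012); arXiv:1108.3207.

\bibitem{RW} P.~A. Russell and M.~Walters, Probably intersecting families
are not nested, \emph{Combin. Probab. Comput.} 22 (2013); arXiv:1108.5603.

\bibitem{S} A.~A. Sapozhenko, On the number of connected subsets with
given cardinality of the boundary in bipartite graphs,
\emph{Metody Diskret. Analiz.} 45 (1987).

\bibitem{W} K.~Wimmer, Low influence functions over slices of the Boolean
hypercube depend on few coordinates, \emph{Proc. 29th IEEE Conference on
Computational Complexity} (2014).

\bibitem{Z} J.~Zeng, Uniform asymptotics for the Kleitman--West problem,
arXiv:2611.05162.

\end{thebibliography}
\end{document}
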